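\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\zerof}{\mathbf{0}}
\newcommand{\tr}{\ge_T}
\newcommand{\tl}{\le_T}
\newcommand{\te}{=_T}
\newcommand{\ctm}{\mathfrak{c}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\SigOm}{\Sigma(\omega^{\omega_1})}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Fn}{Fn}

\title{The Tukey Order between $\omega^\omega$ and $\Sigma(\omega^{\omega_1})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

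\begin{abstract}
For directed sets $P$ and $Q$, write $P \tr Q$ when some map from $P$ to $Q$ preserves cofinal sets. Let $\SigOm$ be the set of countably supported functions from $\omega_1$ to $\omega$, ordered pointwise. Gartside and Mamatelashvili proved that $\omega^\omega <_T \SigOm$. It is shown here, in ZFC, that exactly $2^{\omega_1}$ Tukey classes lie between these two directed sets, and that they include a copy of $(\mathcal{P}(\omega_1),\subseteq)$, hence an antichain of size $2^{\omega_1}$. Further, let $\K(X)$ be the family of compact subsets of a space $X$. If $S \subseteq \omega_1$ is stationary and $M$ is separable and metrizable, then every common Tukey quotient of $\K(S)$ and $\K(M)$ is a Tukey quotient of $\omega_1 \times \omega^\omega$. In particular, $\omega_1\times\omega^\omega$ is the greatest lower bound of $\SigOm$ and $\K(\Q)$ among all directed sets.
\end{abstract}

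\maketitle

\section{Introduction}

Let $P$ and $Q$ be directed partially ordered sets. We write $P \tr Q$, and call $Q$ a \emph{Tukey quotient} of $P$, when there is a map from $P$ to $Q$ under which every cofinal set has cofinal image \cite{Tukey}. If $Q \tr P$ holds as well, we write $P \te Q$ and say that $P$ and $Q$ have the same \emph{Tukey class}. Many natural classes are represented by $\K(X)$, the compact subsets of a space $X$ under inclusion.

Two of the ten directed sets examined by Isbell in \cite{Isb} are $\omega^\omega$ and $\SigOm$. They were first separated by Gartside and Mamatelashvili \cite{KS}, in the course of classifying the posets $\K(S)$ for $S \subseteq \omega_1$. Those authors proved that $\K(M) \not\tr \SigOm$ for every separable metrizable $M$, and deduced that
\[ \omega^\omega \ \tl\ \omega_1 \times \omega^\omega \ <_T\ \SigOm . \]
The first two terms are equivalent exactly when $\mathfrak{b}=\omega_1$. Let $\I$ denote the interval of all Tukey classes of directed sets $Q$ with $\omega^\omega \tl Q \tl \SigOm$. By the classification in \cite{KS}, the classes just displayed are the only members of $\I$ of the form $\K(S)$. In particular, Todor\v{c}evi\'{c}'s antichain of $2^{\omega_1}$ posets $\K(S)$ from \cite{Tod} lies wholly outside $\I$.

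Gartside and Morgan \cite{GMo} later located $\SigOm$ among the rest of Isbell's ten directed sets, through a study of products of posets with calibre $(\omega_1,\omega)$. The question of what lies between two neighboring classical Tukey classes has been pursued for directed sets of size $\omega_2$ by Kuzeljevi\'{c} and Todor\v{c}evi\'{c} \cite{KT}, and for those of size $\omega_n$ by Shalev \cite{Sha}. To our knowledge, no member of $\I$ beyond the three above has been exhibited.

Our main result, Theorem~\ref{main}, is that \emph{$\I$ has exactly $2^{\omega_1}$ elements and contains an antichain of that size}. No axioms beyond ZFC are used. For the lower bound we attach to each $A \subseteq \omega_1$ a subposet $D_A$ of $\SigOm$ so that
\[ \omega_1 \times \omega^\omega <_T D_A <_T \SigOm \qquad\text{and}\qquad D_A \tl D_B \iff A \subseteq B . \]
The separations survive multiplication by any $\K(M)$ (Theorem~\ref{embed}). For instance $D_A \times \K(M) \not\tr \SigOm$, which contains the theorem of Gartside and Mamatelashvili. As for the upper bound, counting directed sets of size $\ctm$ only gives $2^\ctm$, and there are indeed $2^\ctm$ classes of the form $\K(M)$ above $\omega^\omega$ \cite{KM}. We show that, up to a factor $\omega_1 \times \omega^\omega$, a Tukey quotient of $\SigOm$ is determined by a binary relation on a set of size $\omega_1$.

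Section~\ref{background} collects the tools. In Section~\ref{posets} we introduce a family of posets which includes the $D_A$, and place them strictly above $\omega_1 \times \omega^\omega$. Section~\ref{structure} contains the proof of the main theorem. In Section~\ref{applications} we strengthen the theorem of Gartside and Mamatelashvili in a second direction: for stationary $S$, \emph{every} directed set below both $\K(S)$ and some $\K(M)$ is below $\omega_1 \times \omega^\omega$. We also find a subspace $Y$ of $\omega_1 \times 2^\omega$ with $\K(Y)$ strictly between $\omega_1\times\omega^\omega$ and $\SigOm$.

Several of our ingredients are borrowed. Separating Tukey classes by means of an elementary submodel whose height lies in a given stationary set is Todor\v{c}evi\'{c}'s method \cite{Tod}. Lexicographically ordered ladder systems on stationary sets come from Baumgartner \cite{Baum}. The definition of our posets is modeled on the classical refinement of the topology of a set of reals by a well-order, which produces a hereditarily Lindel\"{o}f, non-separable Hausdorff space. Lemma~\ref{local} extends a claim proved for $\K(M)$ in \cite{KS}, using the familiar bookkeeping argument for $\Sigma$-products (compare \cite{Noble}).

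\section{Definitions and Basic Lemmas}\label{background}

\subsection{Tukey quotients}
All posets compared under $\tr$ are directed. We use the following standard facts freely (see \cite{KM, Tod}). We have $P \tr Q$ if and only if there is a \emph{Tukey map} $\psi : Q \to P$, that is, a map such that $W \subseteq Q$ is bounded whenever $\psi(W)$ is bounded. The product $P \times Q$ is the least upper bound of $P$ and $Q$ in the Tukey order. Call a map \emph{cofinal} if its image is cofinal. An order-preserving cofinal map from $P$ to $Q$ witnesses $P \tr Q$. Conversely, if $P \tr Q$ and $Q$ is \emph{Dedekind complete} (bounded sets have suprema), then such a map exists.

Every $\K(X)$ is Dedekind complete. Any directed set embeds cofinally in the family of its bounded subsets, ordered by inclusion, so every Tukey class has a Dedekind complete member.

Throughout, $M$ is a separable metrizable space, and $\B$ is a countable base for $M$ which contains $\emptyset$ and is closed under finite unions. We will quote the following results.

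\begin{theorem}\label{known} \

(1) {\upshape(Christensen \cite{Chris})} $\omega^\omega \tr \K(M)$ if and only if $M$ is Polish.

(2) {\upshape(See \cite{Kcal})} If $M$ is not locally compact then $\omega^\omega \tl \K(M)$. Also $\omega_1 \times \omega^\omega \tl \K(\Q) \tl [\omega_1]^{<\omega} \times \omega^\omega$.

(3) {\upshape(Gartside and Mamatelashvili \cite{KS})} Let $S \subseteq \omega_1$ be unbounded and not locally compact. Then $\omega_1 \times \omega^\omega \tl \K(S)$. If $S$ contains a closed unbounded set and $\overline{S} \setminus S$ is unbounded, then $\K(S) \te \SigOm$. If $S$ is non-stationary, then $\K(S) \te [\omega_1]^{<\omega} \times \omega^\omega$.
\end{theorem}

\subsection{Subposets of $\SigOm$}
From now on we abbreviate $\SigOm$ to $\Sigma$. The support of $f\in\Sigma$ is $\supp f=\{\eta : f(\eta) \ne 0\}$. For $\delta \le \omega_1$ let $\Fn(\delta)$ be the set of finite partial functions from $\delta$ to $\omega$. For $s \in \Fn(\omega_1)$ put
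\[ [s] = \{ f \in \Sigma : f(\eta) \le s(\eta) \text{ for all } \eta \in \dom s\}. \]
Note the inequality in this definition. The set $[s]$ is closed under the pointwise maximum $\vee$.

Call $D \subseteq \Sigma$ \emph{sup-closed} if it contains the pointwise supremum of each of its subsets that is bounded in $\Sigma$. (In particular, $D$ contains the zero function $\zerof$.) Such a $D$ is directed and Dedekind complete, and a subset of $D$ is bounded in $D$ if and only if it is bounded in $\Sigma$. So inclusions between sup-closed sets are Tukey maps, which gives the next lemma. For the analogous fact about subposets of $\omega^\omega$ see \cite{FN}.

\begin{lemma}\label{inclusion}
If $D \subseteq D' \subseteq \Sigma$ are sup-closed then $D \tl D' \tl \Sigma$.
\end{lemma}

Let $D$ be sup-closed and let $\nu : D \times \K(M) \to \omega$. We say that a triple $(s,U,m) \in \Fn(\omega_1) \times \B \times \omega$ \emph{controls} $\nu$ if $\nu(g,L) \le m$ whenever $g \in D \cap [s]$ and $L$ is a compact subset of $U$.

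\begin{lemma}\label{local}
Let $D$ be sup-closed and let $\nu : D \times \K(M) \to \omega$ be order-preserving. Then there is $\epsilon < \omega_1$ with the following property. For every $(f,K) \in D \times \K(M)$ there are a finite $a \subseteq \epsilon$, a set $U \in \B$ containing $K$, and $m \in \omega$ such that $(f \res a, U, m)$ controls $\nu$.
\end{lemma}

\begin{proof}
Fix $(f,K)$. We first find $a$, $U$ and $m$ without the requirement $a \subseteq \epsilon$. Suppose there are none. Choose $U_k \in \B$ containing $K$ so that each neighborhood of $K$ contains all but finitely many $U_k$. Recursively choose finite sets $a_k \subseteq \omega_1$ and pairs $(g_k,L_k)$ with
\[ g_k \in D \cap [f \res a_k], \qquad L_k \in \K(U_k), \qquad \nu(g_k,L_k) > k . \]
When $g_j$ is chosen we list its support in type at most $\omega$, and we take $a_k$ to consist of the first $k$ terms of each of the lists with $j<k$.

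If $\eta$ is in the support of some $g_j$, then $g_k(\eta) \le f(\eta)$ for all large $k$. Hence $g = \sup_k g_k$ belongs to $\Sigma$, and so to $D$. The set $L = K \cup \bigcup_k L_k$ is compact. But then $\nu(g,L)>k$ for all $k$, which is absurd.

Now, for each triple $(s,U,m)$ that does not control $\nu$, fix a pair $(g,L)$ witnessing this. There are only countably many triples with $s \in \Fn(\beta)$ for any given $\beta<\omega_1$. So there is $\epsilon<\omega_1$ such that the chosen $g$ has support in $\epsilon$ whenever $s \in \Fn(\epsilon)$. If $(s,U,m)$ controls $\nu$, then so does $(s \res \epsilon, U, m)$. Indeed, otherwise the function $g$ chosen for the latter triple would vanish outside $\epsilon$, and so would belong to $[s]$. Thus $\epsilon$ is as required.
\end{proof}

Taking $M=\emptyset$, or $D=\{\zerof\}$, we obtain versions of the lemma for maps defined on $D$ alone, or on $\K(M)$ alone.

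\subsection{Elementary submodels}
By a \emph{model} we mean a countable elementary submodel $N$ of $H(\theta)$, for a sufficiently large regular $\theta$. We always assume that $N$ contains the finitely many objects (spaces, bases, maps, sequences) fixed before it is chosen. The \emph{height} of $N$ is the ordinal $\delta = N \cap \omega_1$. A model can be chosen with its height in any given stationary set, and countable members of $N$ are subsets of $N$. Put
\[ \U_N = \{ X \in N : X \subseteq \omega_1 \text{ and } \delta \in X\}. \]
By elementarity, each $X \in \U_N$ is uncountable and meets $\delta$. The family $\U_N$ is countable and closed under finite intersections. So it contains a decreasing sequence $(X_k)_{k\in\omega}$ such that every member of $\U_N$ includes some $X_k$. We call this a \emph{base sequence} for $N$.

\begin{lemma}\label{KMmodel}
Let $\nu_\xi : \K(M) \to \omega$, for $\xi<\omega_1$, be order-preserving, and let $N$ be a model containing $(\nu_\xi)_{\xi<\omega_1}$. For every $K \in \K(M)$, the function $\xi \mapsto \nu_\xi(K)$ is bounded on some member of $\U_N$.
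\end{lemma}

\begin{proof}
Let $\delta$ be the height of $N$. By Lemma~\ref{local} there are $U \in \B$ containing $K$ and $m \in\omega$ such that $\nu_\delta \le m$ on $\K(U)$. As $U \in N$, the set $\{\xi : \nu_\xi \le m \text{ on } \K(U)\}$ belongs to $\U_N$.
\end{proof}

\section{Order properties of the posets $D(\prec)$}\label{posets}

For distinct $x,y \in 2^\omega$ let $\Delta(x,y)$ be the least $n$ with $x(n) \ne y(n)$. For distinct $x,y,z$ we have
\begin{equation}\label{ultra}
\Delta(x,z) \ge \min\{\Delta(x,y),\Delta(y,z)\}.
\end{equation}
Fix distinct points $r_\xi \in 2^\omega$, for $\xi<\omega_1$, and write $\Delta(\eta,\xi)$ for $\Delta(r_\eta,r_\xi)$. Suppose $(X_k)_k$ is a base sequence for a model $N$ of height $\delta$. Since $\{\xi : r_\xi \res n = r_\delta \res n\} \in \U_N$ for each $n$,
\begin{equation}\label{converge}
r_{\xi_k} \to r_\delta \quad \text{whenever } \xi_k \in X_k \text{ for all } k.
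\end{equation}

In this section $\prec$ is any transitive relation on $\omega_1$ such that $\eta \prec \xi$ implies $\eta<\xi$. Define
\[ D(\prec) = \bigl\{ f \in \Sigma : f(\eta) \ge \min\{f(\xi), \Delta(\eta,\xi)\} \text{ whenever } \eta \prec \xi \bigr\}. \]
In other words, the value $f(\eta)$ bounds $f(\xi)$ for all $\xi \succ \eta$ with $\Delta(\eta,\xi)>f(\eta)$. For $\xi<\omega_1$ and $n \in \omega$ define $e_{\xi,n} \in \Sigma$ by
\[ e_{\xi,n}(\eta) = \begin{cases} n & \text{if } \eta=\xi,\\ \min\{n,\Delta(\eta,\xi)\} & \text{if } \eta \prec \xi,\\ 0 & \text{otherwise.}\end{cases} \]

\begin{lemma}\label{supclosed}
The set $D(\prec)$ is sup-closed and contains every $e_{\xi,n}$.
\end{lemma}

\begin{proof}
Clearly $\zerof \in D(\prec)$. Let $f \in \Sigma$ be the supremum of a non-empty $W \subseteq D(\prec)$, and let $\eta \prec \xi$. Pick $g \in W$ with $g(\xi)=f(\xi)$. Then $f(\eta) \ge g(\eta) \ge \min\{f(\xi),\Delta(\eta,\xi)\}$.

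Now let $e=e_{\xi,n}$ and $\zeta \prec \eta$. The inequality $e(\zeta) \ge \min\{e(\eta),\Delta(\zeta,\eta)\}$ is immediate if $\eta=\xi$ or $e(\eta)=0$. Otherwise $\eta \prec \xi$, so $\zeta \prec \xi$ by transitivity, and the inequality follows from \eqref{ultra}.
\end{proof}

The next lemma is our source of rapidly growing elements of $D(\prec)$.

\begin{lemma}\label{free}
Let $\delta$ and $\xi_k$, for $k \in \omega$, be countable ordinals such that $r_{\xi_k} \to r_\delta$. Suppose that $\xi_k \ne \delta$ and $\delta \not\prec \xi_k$ for all $k$. Then for every $g \in \omega^\omega$ there is $f \in D(\prec)$ with $f(\xi_k) \ge g(k)$ for all $k$.
\end{lemma}

\begin{proof}
Put $f = \sup_k e_{\xi_k,g(k)}$. Its support is countable, so by Lemma~\ref{supclosed} it suffices to see that its values are finite. By hypothesis $f(\delta)=0$. If $\eta \ne \delta$, then for all large $k$ we have $\xi_k \ne \eta$ and $\Delta(\eta,\xi_k)=\Delta(\eta,\delta)$, and hence $e_{\xi_k,g(k)}(\eta) \le \Delta(\eta,\delta)$.
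\end{proof}

\begin{prop}\label{lower}
We have $\omega_1 \times \omega^\omega <_T D(\prec)$, and $\K(M) \not\tr D(\prec)$ for every separable metrizable $M$.
\end{prop}

\begin{proof}
Let $N$ be any model, with height $\delta$ and base sequence $(X_k)_k$. Pick $\xi_k \in X_k \cap \delta$. By \eqref{converge}, Lemma~\ref{free} applies to these ordinals. So $f \mapsto (f(\xi_k))_k$ is an order-preserving cofinal map from $D(\prec)$ to $\omega^\omega$. The map $f \mapsto \sup (\supp f)$ into $\omega_1$ is order-preserving, and the functions $e_{\xi,1}$ show that it is cofinal. Thus $\omega_1 \times \omega^\omega \tl D(\prec)$.

Suppose that $\phi : \K(M) \to D(\prec)$ is order-preserving and cofinal. Choose $N$ and the $\xi_k$ as above, now with $\phi \in N$. By Lemma~\ref{free} there is $K \in \K(M)$ with $\phi(K)(\xi_k) \ge k$ for all $k$. Then $\phi(K)$ is unbounded on every member of $\U_N$. This contradicts Lemma~\ref{KMmodel} for the maps $\nu_\xi(L)=\phi(L)(\xi)$.

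Finally, $\omega_1 \times \omega^\omega \not\tr D(\prec)$ because $\K(\Q) \tr \omega_1 \times \omega^\omega$.
\end{proof}

\section{Structure of $\I$}\label{structure}

We first embed $\mathcal{P}(\omega_1)$ in $\I$ by varying the relation $\prec$, and then bound the size of $\I$ from above.

\subsection{An embedding of $\mathcal{P}(\omega_1)$}
Fix pairwise disjoint stationary sets $E_*$ and $E_i$, for $i<\omega_1$, consisting of non-zero limit ordinals. For each non-zero limit $\xi<\omega_1$ fix a strictly increasing sequence $c_\xi : \omega \to \xi$ with supremum $\xi$. Given $A \subseteq \omega_1$, assign to each $\xi<\omega_1$ the sequence
\[ w^A_\xi = \begin{cases} (i+1,\, c_\xi(0),\, c_\xi(1), \ldots) & \text{if } \xi \in E_i \text{ and } i \in A,\\ (i+1,\,0,\,0,\ldots) & \text{if } \xi \in E_i \text{ and } i \in \omega_1 \setminus A,\\ (0,\,0,\,0,\ldots) & \text{if } \xi \notin \bigcup_{i<\omega_1} E_i. \end{cases} \]
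With $\le_\lex$ the lexicographic order, define
\[ \eta \prec_A \xi \iff \eta<\xi \ \text{ and } \ w^A_\eta \le_\lex w^A_\xi . \]
This relation is transitive. Set $D_A = D(\prec_A)$.

\begin{lemma}\label{monotone}
If $A \subseteq B$ then $D_A \tl D_B \tl \Sigma$.
\end{lemma}

\begin{proof}
The first entry of $w^A_\xi$ does not depend on $A$. So $\prec_A$ and $\prec_B$ agree on a pair $\eta<\xi$ unless both ordinals lie in one $E_i$ with $i \in B \setminus A$, and in that case $\eta \prec_A \xi$. Hence $\eta \prec_B \xi$ implies $\eta \prec_A \xi$, and $D_A \subseteq D_B$. Apply Lemma~\ref{inclusion}.
\end{proof}

The proof of Proposition~\ref{lower} shows that Lemma~\ref{KMmodel} fails with $D_B$ in place of $\K(M)$. The key point is that, for suitable models, it becomes true again after discarding an initial segment of $\omega_1$ which does not depend on the element considered.

\begin{lemma}\label{key}
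Let $B \subseteq \omega_1$, let $P = D_B \times \K(M)$, and let $\phi : P \to \Sigma$ be order-preserving. Let $N$ be a model containing these objects, whose height $\delta$ is not in $\bigcup_{i \in B} E_i$. Then there is a countable ordinal $\epsilon>\delta$ such that, for every $p \in P$, the function $\phi(p)$ is bounded on $X \setminus \epsilon$ for some $X \in \U_N$.
\end{lemma}

\begin{proof}
Write $w_\xi$ for $w^B_\xi$, and put $\nu_\xi(p)=\phi(p)(\xi)$. Let $\epsilon$ be given by Lemma~\ref{local} for $\nu_\delta$. Increasing $\epsilon$, we may assume that $\epsilon>\delta$, and that all entries of $w_\eta$ are below $\epsilon$ whenever $\eta<\epsilon$. For an $\omega$-sequence $w$ of ordinals and an ordinal $\xi$, let $w\langle\xi\rangle$ be the longest initial segment of $w$, possibly all of $w$, whose entries are below $\xi$.

Fix $p=(f,K) \in P$. Take a finite $a \subseteq \epsilon$, a set $U \in \B$ containing $K$, and $m$ such that $(f \res a,U,m)$ controls $\nu_\delta$. Let $s = f \res (a \cap \delta)$, and list $a \setminus \delta$ as $\eta_0<\dots<\eta_{l-1}$ (possibly $l=0$). For $j<l$ put
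\[ n_j = f(\eta_j), \qquad \rho_j = r_{\eta_j} \res (n_j+1), \qquad u_j = w_{\eta_j}\langle\delta\rangle . \]

\begin{claim}\label{inN}
Each $u_j$ belongs to $N$.
\end{claim}

\begin{proof}
This is clear if $u_j$ is finite. Otherwise $u_j = w_{\eta_j}$, and all entries of this sequence are below $\delta$. If $\eta_j$ were in $E_i$ for some $i \in B$, we would have $\delta \le \eta_j = \sup_n c_{\eta_j}(n) \le \delta$, contrary to the hypothesis on $\delta$. So $u_j$ consists of an ordinal below $\delta$ followed by zeros, and again $u_j \in N$.
\end{proof}

Let $X$ be the set of all $\xi<\omega_1$ with $\dom s \subseteq \xi$ for which there are ordinals $\zeta_0<\dots<\zeta_{l-1}$ in $[\xi,\omega_1)$ satisfying:
\begin{itemize}
\item[(i)] $(s \cup \{(\zeta_j,n_j) : j<l\},\, U,\, m)$ controls $\nu_\xi$;
\item[(ii)] $r_{\zeta_j}$ extends $\rho_j$, for all $j<l$;
\item[(iii)] $w_{\zeta_j}\langle\xi\rangle = u_j$, for all $j<l$.
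\end{itemize}
By Claim~\ref{inN}, all parameters of this definition lie in $N$. The ordinals $\eta_j$ witness that $\delta \in X$. Hence $X \in \U_N$.

Let $\xi \in X \setminus \epsilon$, with witnesses $\zeta_j$. We show that $\nu_\xi(p) \le m$. Fix $j<l$, and note that $\eta_j<\epsilon \le \xi \le \zeta_j$. If $u_j$ is infinite, then $w_{\eta_j}=w_{\zeta_j}$ by (iii). If $u_j$ has finite length $d$, then both sequences extend $u_j$, and
\[ w_{\eta_j}(d)<\epsilon \le \xi \le w_{\zeta_j}(d). \]
In either case $\eta_j \prec_B \zeta_j$. By (ii), $\Delta(\eta_j,\zeta_j)>n_j=f(\eta_j)$. Since $f \in D_B$, it follows that $f(\zeta_j) \le n_j$. As this holds for every $j$, and as $f \in [s]$ and $K \subseteq U$, condition (i) yields $\nu_\xi(p) \le m$.
\end{proof}

The next lemma will show that the hypothesis on $\delta$ is essential. This is what allows $A$ to be recovered from the Tukey class of $D_A$.

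\begin{lemma}\label{left}
Let $N$ be a model of height $\delta$, and let $X \in \U_N$ consist of non-zero limit ordinals. Then $c_\xi <_\lex c_\delta$ for uncountably many $\xi \in X$.
\end{lemma}

\begin{proof}
Let $T_n$ be the set of sequences of length $n$ which are initial segments of $c_\xi$ for uncountably many $\xi \in X$. Since $c_\delta \res n \in N$, the set $\{\xi \in X : c_\xi \res n = c_\delta \res n\}$ is in $\U_N$, and so $c_\delta \res n \in T_n$. Let $v_n$ be the lexicographically least member of $T_n$. The sequence $(v_n)_n$ belongs to $N$. If $v_n = c_\delta \res n$ for all $n$, then $c_\delta \in N$ and so $\delta \in N$, which is false. Therefore $v_n <_\lex c_\delta \res n$ for some $n$, and any $\xi\in X$ such that $c_\xi$ extends $v_n$ is as required.
\end{proof}

\begin{theorem}\label{embed}
Let $A, B \subseteq \omega_1$, and let $M$ be separable and metrizable. Then:
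\begin{itemize}
\item[(a)] $D_B \times \K(M) \not\tr \Sigma$;
\item[(b)] $D_B \times \K(M) \tr D_A$ if and only if $A \subseteq B$.
\end{itemize}
In particular $\omega_1 \times \omega^\omega <_T D_A <_T \Sigma$, and $D_A \tl D_B$ if and only if $A \subseteq B$.
\end{theorem}

\begin{proof}
Let $P = D_B \times \K(M)$.

(a) Let $\phi : P \to \Sigma$ be order-preserving. Take a model $N$ with height in $E_*$, a base sequence $(X_k)_k$ for $N$, and $\epsilon$ as in Lemma~\ref{key}. Pick distinct $\xi_k \in X_k \setminus \epsilon$. Define $f \in \Sigma$ by $f(\xi_k)=k$, and $f=0$ elsewhere. Then $f$ is unbounded on $X \setminus \epsilon$ for every $X \in \U_N$. So no $\phi(p)$ lies above $f$, and $\phi$ is not cofinal.

(b) If $A \subseteq B$, use Lemma~\ref{monotone}. Suppose instead that $i \in A \setminus B$, and let $\phi : P \to D_A$ be order-preserving. Take a model $N$, containing $i$ and $\phi$, with height $\delta \in E_i$. Since $i \notin B$, Lemma~\ref{key} applies and provides $\epsilon>\delta$. As $E_i \in \U_N$, there is a base sequence $(X_k)_k$ for $N$ with $X_0 \subseteq E_i$.

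By Lemma~\ref{left} we can pick $\xi_k \in X_k \setminus \epsilon$ with $c_{\xi_k} <_\lex c_\delta$. Since $i \in A$, this gives $w^A_{\xi_k} <_\lex w^A_\delta$, and so $\delta \not\prec_A \xi_k$. By \eqref{converge} and Lemma~\ref{free}, there is $f \in D_A$ with $f(\xi_k) \ge k$ for all $k$. As in (a), no $\phi(p)$ lies above $f$. Since $D_A$ is Dedekind complete, we conclude that $P \not\tr D_A$.

The last assertion follows from (a), (b), Lemma~\ref{monotone} and Proposition~\ref{lower}.
\end{proof}

\subsection{The size of $\I$}
We turn to arbitrary Tukey quotients of $\Sigma$. The first observation shows that every class in $\I$, except perhaps that of $\omega^\omega$, lies above $\omega_1 \times \omega^\omega$.

\begin{lemma}\label{bottom}
If $Q \tl \Sigma$, then $Q \tl \omega^\omega$ or $Q \tr \omega_1$.
\end{lemma}

\begin{proof}
We may assume there is an order-preserving cofinal $\phi : \Sigma \to Q$. For infinite $\delta<\omega_1$, the set $\Sigma_\delta = \{f \in \Sigma : \supp f \subseteq \delta\}$ is order-isomorphic to $\omega^\omega$. If some $\phi(\Sigma_\delta)$ is cofinal, then $Q \tl \omega^\omega$. Otherwise, send each $q \in Q$ to the least infinite $\delta$ such that $q$ lies below a member of $\phi(\Sigma_\delta)$. This map is order-preserving and cofinal in $\omega_1$.
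\end{proof}

Let $\phi : \Sigma \to Q$ be order-preserving and cofinal. For $s \in \Fn(\omega_1)$ define the downward closed set
\[ Q_s = \{ q \in Q : q \le \phi(f) \text{ for some } f \in [s]\}, \]
and put
\[ R(\phi) = \{ (t,s) \in \Fn(\omega_1)\times \Fn(\omega_1) : Q_t \subseteq Q_s \}. \]

\begin{prop}\label{code}
Let $\phi : \Sigma \to Q$ and $\phi' : \Sigma \to Q'$ be order-preserving and cofinal. If $R(\phi') \subseteq R(\phi)$, then $Q \tl Q' \times \omega_1 \times \omega^\omega$.
\end{prop}

\begin{proof}
We begin by matching elements of $Q$ with elements of $Q'$.

\begin{claim}\label{match}
For every $q \in Q$ and $\delta<\omega_1$ there is $q' \in Q'$ such that, for all $s \in \Fn(\delta)$, if $q' \in Q'_s$ then $q \in Q_s$.
\end{claim}

\begin{proof}
Suppose not. Then the sets $Q'_s$, where $s \in \Fn(\delta)$ and $q \notin Q_s$, cover $Q'$. List these $s$ as $s_0,s_1,\ldots$, with repetitions if necessary. Define $\nu : \Sigma \to \omega$ by
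\[ \nu(g)=\min\{k : \phi'(g) \in Q'_{s_k}\}. \]
This map is order-preserving because each $Q'_s$ is downward closed.

Pick $f \in \Sigma$ with $q \le \phi(f)$. By Lemma~\ref{local}, $f$ has a finite restriction $t$ such that $\nu$ is bounded on $[t]$. Let $k$ be the largest value of $\nu$ on $[t]$, attained at $g_0$. For every $g \in [t]$ we have $\nu(g \vee g_0)=k$, and so $\phi'(g) \in Q'_{s_k}$. Thus $Q'_t \subseteq Q'_{s_k}$. Since $R(\phi') \subseteq R(\phi)$, we get $q \in Q_t \subseteq Q_{s_k}$, contrary to the choice of $s_k$.
\end{proof}

Let $q \in Q$. For each $s$ with $q \in Q_s$ choose $f_{q,s} \in [s]$ such that $q \le \phi(f_{q,s})$. For all other $s$ put $f_{q,s}=\zerof$. Choose an infinite $\delta_q<\omega_1$ such that $\supp f_{q,s} \subseteq \delta_q$ for all $s \in \Fn(\delta_q)$. Let $q'$ be given by Claim~\ref{match} for $q$ and $\delta_q$. For each infinite $\delta<\omega_1$ fix, independently of $q$, a bijection $b_\delta : \Fn(\delta) \times \delta \to \omega$. Define $h_q \in \omega^\omega$ by
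\[ h_q\bigl(b_{\delta_q}(s,\eta)\bigr) = f_{q,s}(\eta). \]
We show that $\psi(q)=(q',\delta_q,h_q)$ is a Tukey map.

Let $W \subseteq Q$ be such that $\psi(W)$ is bounded. Then $\psi(W)$ has an upper bound of the form $(\phi'(F),\alpha,h)$, with $F \in \Sigma$ and $\alpha$ infinite. List the ordinals in $[\omega,\alpha]$ as $\gamma_0,\gamma_1,\ldots$, allowing repetitions, and write $\alpha$ as an increasing union of finite sets $a_k$. Put
\[ W_k=\{q \in W : \delta_q=\gamma_k\}, \qquad t_k = F \res (a_k \cap \gamma_k), \qquad G_k = \sup\{f_{q,t_k} : q \in W_k\}. \]
If $q \in W_k$, then $q' \le \phi'(F)$ and $F \in [t_k]$, so $q' \in Q'_{t_k}$. As $t_k \in \Fn(\delta_q)$, the choice of $q'$ gives $q \in Q_{t_k}$. Hence $q \le \phi(f_{q,t_k})$.

The function $G_k$ vanishes outside $\gamma_k$. Its values are finite, since $G_k(\eta) \le h(b_{\gamma_k}(t_k,\eta))$ for $\eta<\gamma_k$. It is at most $F$ on $a_k \cap \gamma_k$, and therefore on all of $a_k$. So for each $\eta<\alpha$ we have $G_k(\eta) \le F(\eta)$ for all large $k$. It follows that $G=\sup_k G_k$ has finite values and support in $\alpha$, that is, $G \in \Sigma$. Then $\phi(G)$ is an upper bound of $W = \bigcup_k W_k$.
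\end{proof}

\begin{theorem}\label{main}
There are exactly $2^{\omega_1}$ Tukey classes of directed sets $Q$ with $\omega^\omega \tl Q \tl \SigOm$. Those strictly between $\omega_1 \times \omega^\omega$ and $\SigOm$ include an order-isomorphic copy of $(\mathcal{P}(\omega_1),\subseteq)$, and hence an antichain of size $2^{\omega_1}$.
\end{theorem}

\begin{proof}
The copy of $\mathcal{P}(\omega_1)$ is given by Theorem~\ref{embed}. The graphs of the functions from $\omega_1$ to $2$ are $2^{\omega_1}$ pairwise incomparable subsets of $\omega_1 \times 2$, and this yields the antichain.

For the upper bound, consider a class in $\I$ other than that of $\omega^\omega$. Choose a Dedekind complete member $Q$ and an order-preserving cofinal $\phi : \Sigma \to Q$. By Lemma~\ref{bottom}, $Q \te Q \times \omega_1 \times \omega^\omega$. So by Proposition~\ref{code}, two such classes with the same relation $R(\phi)$ coincide. Since $|\Fn(\omega_1)|=\omega_1$, there are at most $2^{\omega_1}$ possibilities for $R(\phi)$.
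\end{proof}

For example, under $\mathrm{MA}_{\omega_1}$ the interval $\I$ has exactly $\ctm$ elements, although there are $2^\ctm$ Tukey classes of directed sets of size at most $\ctm$.

\section{Applications}\label{applications}

\subsection{Common quotients of $\K(S)$ and $\K(M)$}
By Proposition~\ref{lower}, no $D_A$ lies below a $\K(M)$. The same method shows that this is true of every Tukey quotient of $\Sigma$ which is not already below $\omega_1 \times \omega^\omega$. By Theorem~\ref{known}(3), that statement is a special case of the following one.

\begin{theorem}\label{meet}
Let $S \subseteq \omega_1$ be stationary, let $M$ be separable and metrizable, and let $Q$ be any directed set. If $Q \tl \K(S)$ and $Q \tl \K(M)$, then $Q \tl \omega_1 \times \omega^\omega$.
\end{theorem}

\begin{proof}
We may assume that $Q$ is Dedekind complete. Fix order-preserving cofinal maps $\phi : \K(S) \to Q$ and $\chi : \K(M) \to Q$. For $\xi<\omega_1$, the sets $S_{\le \xi} = S \cap [0,\xi]$ and $S_{>\xi} = S \setminus [0,\xi]$ are clopen in $S$. Call $\xi$ \emph{good} if, for each $L \in \K(S_{\le \xi})$, every countable subset of $\{\phi(L \cup K) : K \in \K(S_{>\xi})\}$ is bounded in $Q$.

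\begin{claim}\label{good}
There is a good ordinal.
\end{claim}

\begin{proof}
Suppose not. For each $\xi$ choose $L_\xi \in \K(S_{\le \xi})$ and an increasing sequence $(K_{\xi,n})_n$ in $\K(S_{>\xi})$ such that the elements $q_{\xi,n}=\phi(L_\xi \cup K_{\xi,n})$, $n \in \omega$, have no upper bound. Define order-preserving maps $\nu_\xi : \K(M) \to \omega$ by
\[ \nu_\xi(H)=\min\{n : q_{\xi,n} \not\le \chi(H)\}. \]
Take a model $N$ with height $\delta \in S$ and a base sequence $(X_k)_k$. Pick $\xi_k \in X_k \cap \delta$, and put $C_k = L_{\xi_k} \cup K_{\xi_k,k}$. Each $C_k$ is a countable member of $N$, hence a subset of $\delta$. So the closure $C$ of $\bigcup_k C_k$ in $\omega_1$ is a compact subset of $[0,\delta]$.

We check that $C \subseteq S$. Since $\delta \in S$, it is enough to show that no $\beta \in \delta \setminus S$ is in $C$. As $\beta \notin L_\delta$, there is an interval $J \subseteq [0,\beta]$ which is a neighborhood of $\beta$ and misses $L_\delta$. Then $J \in N$, and so $\{\xi>\beta : L_\xi \cap J=\emptyset\} \in \U_N$. Hence $C_k \cap J=\emptyset$ for all large $k$. The remaining $C_k$ are closed and omit $\beta$. Thus $\beta \notin C$.

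Now choose $H \in \K(M)$ with $\chi(H) \ge \phi(C)$. Then $\chi(H) \ge q_{\xi_k,n}$ for all $n \le k$, so $\nu_{\xi_k}(H)>k$ for every $k$. This contradicts Lemma~\ref{KMmodel}.
\end{proof}

Fix a good $\xi$. Each $S_{\le \beta}$ is Polish, being a $G_\delta$ subset of the countable compact space $[0,\beta]$. By Theorem~\ref{known}(1) there are order-preserving cofinal maps $\pi_\beta : \omega^\omega \to \K(S_{\le \beta})$. Define $\Phi : \omega_1 \times \omega^\omega \to Q$ by
\[ \Phi(\alpha,g) = \sup_{\beta \le \alpha} \phi\bigl(\pi_\xi(g) \cup (\pi_\beta(g) \cap S_{>\xi})\bigr). \]
The supremum exists because $\xi$ is good, and $\Phi$ is order-preserving. Given $K \in \K(S)$, choose $\beta$ with $K \subseteq [0,\beta]$, and then $g$ with $\pi_\beta(g) \supseteq K$ and $\pi_\xi(g) \supseteq K \cap S_{\le \xi}$. Then $\Phi(\beta,g) \ge \phi(K)$. Hence $\Phi$ is cofinal.
\end{proof}

\begin{cor}\label{glb}
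Let $S \subseteq \omega_1$ be stationary, and suppose that neither $S$ nor $M$ is locally compact. Then $\K(S)$ and $\K(M)$ have a greatest lower bound in the Tukey order on all directed sets. It is $\omega_1 \times \omega^\omega$ if $\K(M) \tr \omega_1$, and $\omega^\omega$ otherwise. In particular, the greatest lower bound of $\SigOm$ and $\K(\Q)$ is $\omega_1 \times \omega^\omega$.
\end{cor}

\begin{proof}
In each case the stated poset is a lower bound, by Theorem~\ref{known}. By Theorem~\ref{meet}, any lower bound $Q$ satisfies $Q \tl \omega_1 \times \omega^\omega \tl \Sigma$. If $\K(M) \not\tr \omega_1$, then $Q \not\tr \omega_1$, and Lemma~\ref{bottom} gives $Q \tl \omega^\omega$.
\end{proof}

Gartside and Mamatelashvili determined in \cite{KS} which $\K(S)$ lie below some $\K(M)$. In the opposite direction we obtain an extension of Christensen's theorem.

\begin{cor}\label{polish}
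If $S \subseteq \omega_1$ is stationary and $\K(S) \tr \K(M)$, then $M$ is Polish.
\end{cor}

\begin{proof}
By Theorem~\ref{meet} there is an order-preserving cofinal $\Phi : \omega_1 \times \omega^\omega \to \K(M)$. We remove the factor $\omega_1$ as in \cite{Kcal}. An increasing $\omega_1$-sequence of closed subsets of $M$ is eventually constant. So $g \mapsto \bigcup_{\alpha<\omega_1} \Phi(\alpha,g)$ is an order-preserving cofinal map from $\omega^\omega$ to $\K(M)$. Apply Theorem~\ref{known}(1).
\end{proof}

Stationarity cannot be dropped from Corollary~\ref{polish}, nor therefore from Theorem~\ref{meet}. Indeed, if $S$ is unbounded, non-stationary and not locally compact, then $\K(S) \tr \K(\Q)$ by Theorem~\ref{known}.

\subsection{A subspace of $\omega_1 \times 2^\omega$}
No subspace $S$ of $\omega_1$ has $\K(S)$ strictly between $\omega_1 \times \omega^\omega$ and $\Sigma$. Such spaces do appear once $\omega_1$ is multiplied by the Cantor set. Let
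\[ Y = \{ (\alpha,x) \in \omega_1 \times 2^\omega : x \ne r_\eta \text{ for all } \eta<\alpha \}, \]
and let $D(<)$ be the poset of Section~\ref{posets} associated with the usual order on $\omega_1$.

\begin{prop}
We have $\K(Y) \te D(<)$. Consequently $\omega_1 \times \omega^\omega <_T \K(Y) <_T \SigOm$.
\end{prop}

\begin{proof}
For $\gamma<\omega_1$ and $f \in \Sigma$, let $Y(\gamma,f)$ be the set of all $(\alpha,x) \in [0,\gamma] \times 2^\omega$ such that $x$ extends $r_\eta \res (f(\eta)+1)$ for no $\eta<\alpha$. This is a compact subset of $Y$, and it increases with $\gamma$ and $f$. For $K \in \K(Y)$ define
\[ f_K(\eta)=\sup\{\Delta(r_\eta,x) : (\alpha,x) \in K \text{ and } \alpha>\eta\}, \]
where $\sup\emptyset=0$. By compactness $f_K \in \Sigma$, and by \eqref{ultra} $f_K \in D(<)$. Since $K \subseteq Y(\gamma,f_K)$ for all large $\gamma$, we have $\K(Y) \tl \omega_1 \times D(<) \te D(<)$.

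The map $K \mapsto f_K$ is order-preserving, so for the reverse inequality it suffices to show that it is cofinal. Let $f \in D(<)$ have support in $\gamma<\omega_1$. Fix an injection $b : \gamma \to \omega$, and let $f'(\eta)=f(\eta)+b(\eta)+1$ for $\eta<\gamma$, with $f'=0$ elsewhere. Put $K=Y(\gamma,f')$.

Fix $\xi<\gamma$. Let $V$ be the set of points of $2^\omega$ extending $r_\xi \res f(\xi)$, and for $\eta \le \xi$ let $V_\eta$ be the set of those extending $r_\eta \res (f'(\eta)+1)$. If $f(\eta)<f(\xi)$, then $\Delta(\eta,\xi) \le f(\eta)$, so $V_\eta$ misses $V$. In the usual measure on $2^\omega$, the remaining $V_\eta$ have total measure at most $\sum_{n} 2^{-f(\xi)-n-2}$, which is half the measure of $V$. So there is $x \in V \setminus \bigcup_{\eta \le \xi} V_\eta$. Then $(\xi+1,x) \in K$, whence $f_K(\xi) \ge f(\xi)$. Thus $f_K \ge f$.

Finally, $D(<) \subseteq D_\emptyset$, so the strict inequalities follow from Proposition~\ref{lower}, Lemma~\ref{inclusion} and Theorem~\ref{embed}.
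\end{proof}

\end{document}
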